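\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\rm{(\roman*)},topsep=2pt,itemsep=0pt}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{mtheorem}{Theorem}
\newtheorem{mcorollary}[mtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{mremark}[mtheorem]{Remark}

\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\s}{\sigma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
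\newcommand{\W}{\mathcal{W}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inndiag}{\operatorname{Inndiag}}
\newcommand{\fpr}{\operatorname{fpr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\PGaL}{\mathrm{P}\Gamma\mathrm{L}}

\begin{document}

\begin{center}
{\LARGE\textbf{Shintani descent and the growth of spread}}\\[18pt]
\begin{minipage}{0.85\textwidth}\small
Harper determined when the spread $s(G)$ and the uniform spread $u(G)$ of almost simple groups of Lie type over a fixed field tend to infinity, and the two answers agree. We prove that the invariants themselves agree up to a constant factor: if $G \neq S_6$ is almost simple, then $s(G) \leq c\,u(G)$, where $c$ depends only on the index of the socle. For simple groups the constant is absolute, which answers a question of Harper. We also quantify his dichotomy for classical groups of large dimension $n$ over $\F_q$. Either both invariants have the order of magnitude of $q$, $q^2$ or $q^4$, or both are at least $q^{n/2-c}$, and the coefficient $\frac12$ is best possible. The proof uses Shintani descent to sort the elements of a coset into families, each of which is governed by a single conjugacy class.
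\end{minipage}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Every finite simple group has a generating pair, and much is known about how these pairs are distributed. We study two measures of this distribution, the first of which is due to Brenner and Wiegold \cite{BW}.

\begin{definition*}
Let $G$ be a finite noncyclic group. A \emph{mate} for a subset $S \subseteq G \setminus \{1\}$ is an element $y$ such that $\<z,y\> = G$ for all $z \in S$.
\begin{enumerate}
\item The \emph{spread} $s(G)$ is the largest $k$ such that every $S$ with $|S| \leq k$ has a mate.
\item The \emph{uniform spread} $u(G)$ is the largest $k$ such that one conjugacy class contains a mate for every $S$ with $|S| \leq k$.
\end{enumerate}
\end{definition*}

Let $G$ be almost simple with socle $T$. If $G/T$ is not cyclic, then $s(G)=u(G)=0$. If $G/T$ is cyclic and $G \neq S_6$, then $s(G) \geq u(G) \geq 2$ by Burness, Guralnick and Harper \cite[Corollary~5]{BGH}, extending the results for simple groups in \cite{BGK,GK}. The asymptotic theory began with Guralnick and Shalev \cite{GS}, who treated simple groups, and it was completed for almost simple groups by Harper \cite{H21}. To state his result, let $\E$ be the class of groups $G$ such that $G/T$ is cyclic and one of the following holds:
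\begin{enumerate}[(a)]
\item $T = \Sp_n(q)$ with $q$ even, or $T = \Omega_n(q)$ with $nq$ odd
\item $T = \PSL^\pm_n(q)$ with $n$ odd or $T = \POm^\pm_n(q)$ with $n$ even, and $G$ contains a graph automorphism.
\end{enumerate}
Fix $q$, and let $(G_i)$ be almost simple groups of Lie type over $\F_q$ with $G_i/\soc(G_i)$ cyclic and $|G_i| \to \infty$. Then \cite[Theorem~1]{H21} says that $s(G_i) \to \infty$ if and only if $u(G_i) \to \infty$, and that this happens exactly when only finitely many $G_i$ are in $\E$.

This leaves open how close the two invariants are and how fast they grow. The difference $s(G)-u(G)$ is unbounded, even for $G=\PSL_2(q)$ \cite{BH}, and Harper asked whether the ratio is bounded for simple groups \cite[Question~2.7]{H22}. Our first main theorem gives this and more. It places no restriction on the field or the rank.

\begin{mtheorem}\label{t:ratio}
For each $m \geq 1$ there is a constant $c$ such that
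\[
u(G) \leq s(G) \leq c\,u(G)
\]
for every almost simple group $G \neq S_6$ with $|G:\soc(G)| \leq m$.
\end{mtheorem}

\begin{mcorollary}\label{c:simple}
There is an absolute constant $c$ such that $s(G) \leq c\,u(G)$ for every nonabelian finite simple group $G$.
\end{mcorollary}

Our second main theorem concerns the rate of growth.

\begin{mtheorem}\label{t:growth}
For each $m \geq 1$ there are constants $c$ and $n_0$ with the following property. Let $G$ be an almost simple classical group over $\F_q$ of dimension $n \geq n_0$, with socle $T$, such that $G/T$ is cyclic of order at most $m$.
\begin{enumerate}
\item If $G \in \E$, then $c^{-1}q^a \leq u(G) \leq s(G) \leq cq^a$. Here $a=1$ in case (a), $a=2$ if $T=\PSL^\pm_n(q)$, and $a \in \{1,2,4\}$ is given by Lemma~\ref{l:E} if $T=\POm^\pm_n(q)$ with $n$ even.
\item If $G \notin \E$, then $u(G) \geq q^{n/2-c}$. If in addition $T$ is not symplectic, then $u(G) \geq q^{n-c}/n$.
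\end{enumerate}
\end{mtheorem}

\begin{mremark}
We make some comments on these statements.
\begin{enumerate}
\item For fixed $q$, the index $|G:T|$ is bounded, and $|G| \to \infty$ forces $T$ to be classical with $n \to \infty$. So the two theorems imply \cite[Theorem~1]{H21}. They show that along any sequence in that theorem the ratio $s/u$ is bounded, and that outside $\E$ the growth is exponential in $n$.
\item Theorem~\ref{t:growth}(i) is known for $T=\Sp_n(q)$ with $q$ even: if $n \geq 32$, then $q-1 \leq u(G) \leq s(G) \leq q$ by \cite[Theorem~4 and Remark~3]{H17}. We quote this case. The previous upper bounds were $(q^2+q)/2$ for $\Omega_n(q)$ with $n$ odd \cite{GS,H17}, $(q+1)^2$ for $\PSL_n(q)$ \cite{BG}, and $q^{16}$ for the other groups \cite{H21}.
\item For $G \notin \E$, the proof in the arXiv version of \cite{H21} records the bound $u(G) \geq q^{n/4-5}/100n$. The estimate there includes a term of size $q^{-\sqrt n/4}$, which suffices for the limit but gives only a bound of order $q^{\sqrt n/4}$. Theorem~\ref{t:growth}(ii) exceeds both, and its coefficients of $n$ in the exponents are best possible (Example~\ref{e:sharp}). Estimates for individual families of simple groups are given in \cite{GS}.
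\item We do not know whether the dependence on $m$ can be removed.
\end{enumerate}
\end{mremark}

Let us outline the proof. To bound $s(G)$ by $u(G)$, we must combine sets that have no mate in one class into a set that has no mate at all, and the number of classes is unbounded. Shintani descent, in the form given in \cite{H21}, lets us group the classes into families $Ay$, where $A$ is a finite torus centralised by $y$. For a generic member of a family, every maximal overgroup contains $A$, so this one class governs the whole family. In bounded rank, boundedly many families suffice. In large rank, boundedly many families account for the elements with no invariant subspace of dimension much below $n/2$. We handle the other elements with explicit sets, which are smaller than $u(G)$ up to a constant.

Several ingredients have precedents. Our lower bounds use the probabilistic method of Guralnick and Kantor \cite{GK}. Our explicit sets refine the use of elements supported on a small subspace in \cite{BG,GS,H21}. The principle that most elements lie only in overgroups of a torus is central to work of Fulman and Guralnick \cite{FG} and of Fulman, Garzoni and Guralnick \cite{FGG}.

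\medskip\noindent\textbf{\emph{Organisation.}} Section~\ref{s:shintani} introduces blocking sets and families. Sections~\ref{s:bounded} and~\ref{s:large} treat bounded and large rank, and Section~\ref{s:proofs} proves the main theorems.

\medskip\noindent\textbf{\emph{Notation.}} We follow \cite{GLS,KL}. In particular, $\C_1,\dots,\C_8$ and $\mathcal S$ are the Aschbacher classes as defined in \cite{KL}. We write $X_\s$ for the fixed points of $\s$ on $X$, $\M(G,y)$ for the set of maximal subgroups of $G$ containing $y$, and $\fpr$ for the fixed point ratio. From now on, $G$ is almost simple with socle $T$, and $G/T=\<Tx\>$ is cyclic of order $m$. The word \emph{bounded} and all implied constants allow dependence on $m$.

\section{Blocking sets and Shintani descent}\label{s:shintani}

\subsection{Blocking sets}

A set of nontrivial elements \emph{blocks} $Y \subseteq G$ if it has no mate conjugate to an element of $Y$. Let $b(Y)$ be the least size of such a set. Then $b(Y \cup Y') \leq b(Y)+b(Y')$, and
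\begin{equation}\label{e:b}
u(G)+1 = \max_{y \in G} b(y), \qquad s(G)+1 = b(G) \leq b(Tx)+1.
\end{equation}
For the inequality, note that if $Ty$ does not generate $G/T$ then any nontrivial element of $T$ blocks $y$, and otherwise $\<y\>$ has a generator in $Tx$.

The proportion of conjugates of $y$ that fail to generate $G$ with $z$ is at most $\sum_{H \in \M(G,y)} \fpr(z,G/H)$. This gives the method of \cite{GK}: if the sum is at most $\varepsilon$ for all $z$ of prime order, then $b(y) \geq 1/\varepsilon$.

The next lemma lets one class stand for many.

\begin{lemma}\label{l:dominate}
Let $y \in Tx$ and $A \leq C_T(y)$. Assume that every maximal subgroup of $T$ containing $y^m$ contains $A$. Then every $H \in \M(G,y)$ contains $A$, and $b(Ay)=b(y)$.
\end{lemma}

\begin{proof}
We have $T \not\leq H$ and $H=(H \cap T)\<y\>$. Let $M \geq H \cap T$ be maximal in $T$, and put $M_0=\bigcap_i M^{y^i}$. Then $M_0$ contains $H \cap T$ and $A$, and $M_0\<y\> \cap T = M_0 \neq T$. So $M_0\<y\>=H$ and $A \leq H$. Consequently, if $\<y^g,z\> \neq G$, then $\<(ay)^g,z\> \neq G$ for all $a \in A$.
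\end{proof}

\subsection{Shintani descent}

Let $T$ be of Lie type in characteristic $p$. Discarding finitely many groups, we write $T=X_{\s_1}/Z(X_{\s_1})$, where $X$ is a simply connected simple algebraic group over $\overline\F_p$ and $\s_1$ is a Steinberg endomorphism. Bars denote images in the adjoint group $\bar X$. Let $D \geq \bar X$ be the automorphism group of $X$ as an algebraic group, and let $\mathcal A$ be the group of abstract automorphisms generated by $D$ and the Steinberg endomorphisms. There is a \emph{degree} map $\mathcal A \to \mathbb Z$ with kernel $D$, which is positive exactly on the Steinberg endomorphisms. Moreover, $\Aut(T)=C_{\mathcal A}(\s_1)/\<\s_1\>$ by \cite[Theorem~2.5.4]{GLS}.

Let $\delta$ be the least positive degree of a lift of an element of $G$, and let $\s_1$ have degree $e\delta$. Then $G/T$ maps onto $C_e$, so $e$ divides $m$ and we may choose $x$ to have a lift of degree $\delta$. Now each $y \in Tx$ has a unique lift $\s_y$ of degree $\delta$, and
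\[
\theta_y = \s_1\s_y^{-e} \in D
\]
commutes with $\s_y$ and induces $y^{-e}$ on $T$. Let $q$ and $q_0$ be the absolute values of the eigenvalues of $\s_1$ and $\s_y$ on the characters of a stable maximal torus, so $q=q_0^e$.

Put $\s=\s_x$ and form $X{:}(\<\s\> \times \<\theta_x\>)$, treating both generators as having infinite order. By Shintani descent \cite[Theorem~2.1]{H21}, the $X$-orbits on commuting pairs in $X\s_1 \times X\s$ correspond bijectively to the $X_{\s_1}$-classes in $X_{\s_1}\s$, and also to the $X_\s$-classes in $X_\s\s_1$. So each $\eta \in X_\s\theta_x$ determines a $T$-class $[\eta]$ in $Tx$, namely that of the element $y$ induced by $h\s$, where $(\eta\s^e,\s)$ is $X$-conjugate to $(\s_1,h\s)$. This class depends only on the $X_\s$-class of $\eta$, and every $T$-class in $Tx$ arises. As pairs of automorphisms, $(\eta,\s)$ and $(\theta_y,\s_y)$ are $X$-conjugate, and we use this to pass between them.

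\begin{definition}
Let $y \in Tx$ and let $Z \leq X$ be a $\s_y$-stable torus centralised by $\theta_y$. Then $Z_{\s_y} \leq X_{\s_1}$, and its image $A$ in $T$ centralises $y$. We call $Ay$ a \emph{family} with torus $Z$.
\end{definition}

For $a \in A$, the maps $\s_{ay}$ and $\theta_{ay}$ act on $Z$ as $\s_y$ and $\theta_y$ do, so any member of a family can play the role of $y$.

\begin{lemma}\label{l:families}
Let $\eta \in X_\s\theta_x$ and let $Z$ be a $\s$-stable torus centralised by $\eta$. Then there are $|Z_\s:Z_\s^e|$ families, with tori corresponding to $Z$, whose union meets $[z\eta]$ for all $z \in Z_\s$.
\end{lemma}

\begin{proof}
Let $(\eta\s^e,\s)^g=(\s_1,h\s)$ and let $h\s$ induce $y$. Then $Z^g$ defines a family $Ay$. For $a \in Z_\s$, conjugation by $g$ takes $(\eta\s^e,a\s)$ to $(\s_1,a^gh\s)$. On the other hand, $\eta\s^e=(a^{-e}\eta)(a\s)^e$, and by the Lang--Steinberg theorem an element of $Z$ conjugates $a\s$ to $\s$. This element centralises $a^{-e}\eta$, so the pair is also conjugate to $(a^{-e}\eta\s^e,\s)$. Thus $[a^{-e}\eta]$ meets $Ay$. Now apply this to $z\eta$, with $z$ running over a transversal of $Z_\s^e$ in $Z_\s$.
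\end{proof}

\subsection{Generic elements}

We will verify the hypothesis of Lemma~\ref{l:dominate} with the following two results.

\begin{lemma}\label{l:generic}
Let $Ay_0$ be a family with torus $Z$, and put $\hat A=Z_{\s_{y_0}}$. Let $\W$ be a set of $X$-modules, let $N=\sum_{W \in \W}(\dim W)^2$ and let $B \geq 1$. Assume that the quotient of any two weights of $Z$ on the same $W \in \W$ restricts to a character of $\hat A$ that is trivial or has order greater than $mNB^2$. Then there exists $y \in Ay_0$ such that, for a preimage $t \in X_{\s_1}$ of $y^m$ and each $W \in \W$,
\begin{enumerate}
\item the ratio of two eigenvalues of $t$ on distinct $\hat A$-eigenspaces of $W$ has order greater than $B$
\item every $t$-invariant subspace of $W$ is $\hat A$-invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
A preimage $t_0$ of $y_0^m$ acts on $X$ as a power of $\theta_{y_0}$, so it centralises $Z$. Decompose each $W$ into subspaces on which $\hat A$ acts by scalars and $t_0$ has one eigenvalue. Choose $a \in \hat A$ at random and put $t=a^mt_0$. For two summands that afford different characters of $\hat A$, the ratio of the eigenvalues of $t$ is uniformly distributed on a set of size greater than $NB^2$. At most $B^2$ roots of unity have order at most $B$, and there are at most $N$ pairs of summands, so (i) holds for some $a$. Then $\hat A$ acts by scalars on each generalised eigenspace of $t$, which gives (ii).
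\end{proof}

\begin{lemma}\label{l:digits}
Let $\nu$ be a sum of at most $h$ terms of the form $\pm p^i$. Then the additive order of $\nu$ modulo $p^J \pm 1$ is either $1$ or at least $p^{J/h}/2h$.
\end{lemma}

\begin{proof}
Changing signs if necessary, we may read the exponents modulo $J$. Two cyclically consecutive exponents are at least $J/h$ apart. So after multiplying $\nu$ by a power of $p$, all exponents lie in $[0,J-J/h]$ and $|\nu| \leq hp^{J-J/h}$. If $\nu \neq 0$, then its order is at least $(p^J-1)/|\nu|$.
\end{proof}

\section{Groups of bounded rank}\label{s:bounded}

In this section, bounds may also depend on the rank of $X$. Our goal is the following.

\begin{theorem}\label{t:bounded}
We have $b(Tx)=O(u(G)+1)$.
\end{theorem}

We may assume that $q$, and hence $q_0$, is large. Put $\s=\s_x$. For $\eta \in X_\s\theta_x$, let $s \in \bar X$ be the semisimple part of the automorphism $\eta^6$, and define
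\[
L=C_X(s)^\circ, \qquad Z=Z_\eta=C_{Z(L)^\circ}(\eta)^\circ.
\]
Inside a maximal torus of $L$, the torus $Z$ is determined by the roots of $L$ and an automorphism of the root system of $X$. So its cocharacter lattice has a basis taken from a finite set depending only on the type of $X$. Before proving Theorem~\ref{t:bounded}, we need two lemmas.

\begin{lemma}\label{l:finite}
The cosets $(Z_\eta)_\s\eta$ fall into boundedly many $X_\s$-classes.
\end{lemma}

\begin{proof}
The maps $X_\s \to \bar X_\s$ and $Z_\s \to \bar Z_\s$ have bounded kernel and cokernel, so we may work in $D$, replacing $L$ and $Z$ by their images. There are boundedly many $\bar X_\s$-classes of $\s$-stable connected reductive subgroups $L$ of maximal rank, and $|N_D(L):L|$ is bounded. So we may fix $L$ and $L\eta$, and this fixes $Z$. The reductive group $R=\<L,\eta\>/Z$ has bounded dimension and boundedly many components. Also $s \in C_{Z(L)}(\eta)$, in which $Z$ has bounded index. So $\eta^N$ is unipotent in $R$ for some bounded $N$.

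We claim that the elements $g \in R$ with $g^N$ unipotent form boundedly many $R^\circ$-classes, and that their centralisers have boundedly many components. The semisimple part $g_s$ satisfies $g_s^N=1$. By \cite[Theorem~7.5]{St}, we may assume that it normalises a fixed maximal torus $S$ of $R^\circ$ and a fixed Borel subgroup containing $S$. Each coset $Sh$ in this normaliser is the union of the $S$-conjugates of $C_S(h)^\circ h$, which has at most $N^{\dim S}$ elements of order dividing $N$. So $g_s$ lies in one of boundedly many classes, and $C_R(g_s)$ is reductive with boundedly many components. The unipotent classes in $C_R(g_s)^\circ$ are bounded in number and have bounded component groups \cite{LS}. Other components contain unipotent elements only when $p$ is bounded. In that case only finitely many groups $C_R(g_s)$ arise, and each has finitely many unipotent classes \cite[Chapitre~I]{Sp}. This proves the claim.

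By the Lang--Steinberg theorem, the $\s$-fixed elements $g$ form boundedly many classes under $R^\circ_\s=L_\s/Z_\s$, and the lemma follows.
\end{proof}

\begin{lemma}\label{l:modules}
There is a set $\W$ of $O(\log q)$ modules for $\bar X$, of bounded dimension, such that each maximal subgroup of $T$ is the stabiliser in $T$ of a subspace of some $W \in \W$. Their weights have the form $p^i\chi$, with $\chi$ in a finite set depending only on the type of $X$.
\end{lemma}

\begin{proof}
By Larsen and Pink \cite[Theorem~0.6]{LP}, the adjoint Chevalley group scheme has a representation whose reduction $W_1$ modulo $p$ has the following property. For each finite $M \leq \bar X$, either $M$ stabilises a subspace $U \leq W_1$ that is not $\bar X$-invariant, or $(\bar X_\alpha)' \leq M \leq \bar X_\alpha$ for a Steinberg endomorphism $\alpha$. Let $M$ be maximal in $T$.

In the first case, it suffices to show that $U$ is not $T$-invariant. Suppose otherwise, and let $S \leq P$ be a $\s_1$-stable maximal torus and Borel subgroup of $X$. As $q$ is large, the weights of $W_1$ remain distinct on $S_{\s_1}$, so the stabiliser $Y$ of $U$ in $X$ contains $S$. Hence $Y \cap R_u(P)$ is a product of root subgroups. It contains a regular unipotent element of $X_{\s_1}$, so it contains all simple root subgroups. The same holds for the opposite Borel subgroup, so $Y=X$, a contradiction.

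In the second case, $\alpha$ does not centralise $T$, since otherwise $T=T' \leq M$. So $M=T \cap \bar X_\alpha$. Write $\alpha=\phi g^{-1}$, where $g \in \bar X$ and $\phi$ is a standard field or graph-field endomorphism. As $|(\bar X_\alpha)'| \leq |T|$, there are $O(\log q)$ possibilities for $\phi$. Let $W_2$ be the adjoint module and $W_2^\phi$ its twist. Then $\bar X_\alpha$ is the stabiliser of the subspace $\{(v,vg) \mid v \in W_2\}$ of $W_2 \oplus W_2^\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bounded}]
By Lemmas~\ref{l:finite} and~\ref{l:families}, boundedly many families, with tori corresponding to the $Z_\eta$, together meet every class in $Tx$. It suffices to show that each such family $Ay_0$ satisfies $b(Ay_0) \leq u(G)+1$.

Let $Z=Z_\eta$ and let $S$ be a $\s$-stable maximal torus of $L$. For some bounded $k$, the map $\s^k$ raises the elements of $S$ to the power $Q=q_0^k$. Each $\s^j$ with $j<k$ acts on cocharacters as a power of $p$ times a bounded integer matrix. The norm map $Z_{\s^k} \to Z_\s$ is surjective. So $Z_\s$ is generated by the images of $\F_Q^\times$ under the cocharacters $(1+\s+\dots+\s^{k-1})\lambda$, where $\lambda$ runs over the basis mentioned above.

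Pairing one of these cocharacters with a difference $p^i\chi-p^j\chi'$ of weights from Lemma~\ref{l:modules} gives a sum of boundedly many terms $\pm p^l$. By Lemma~\ref{l:digits}, the corresponding character of $Z_\s$ is trivial or has order at least $q_0^{1/c}/c$, for some bounded $c$. As $q_0$ is large, Lemma~\ref{l:generic} applies with $B=1$ and $N=O(\log q_0)$. It gives $y \in Ay_0$ such that every maximal subgroup of $T$ containing $y^m$ contains $A$. By Lemma~\ref{l:dominate}, $b(Ay_0)=b(y) \leq u(G)+1$.
\end{proof}

\section{Classical groups of large rank}\label{s:large}

Now let $T$ be classical with natural module $K^n$, where $q=p^f$, $K=\F_{q^2}$ if $T$ is unitary, and $K=\F_q$ otherwise. We assume that $n$ is large in terms of $m$, and that $p$ is odd if $T$ is symplectic. Put $V=K^n \otimes \overline\F_p$. When discussing $y \in Tx$, we write $(\theta,\s)$ for $(\theta_y,\s_y)$. The definitions below apply equally to the pairs $(\eta,\s_x)$.

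\subsection{Elements stabilising subspaces}

Elements of $\mathcal A$ permute the subspaces of $V$. Those that reverse inclusion are \emph{correlations}, and they occur only for $X=\SL_n$. Let $\Lambda$ be the group of elements of $\<\s,\theta\>$ that are not correlations. Then $\Lambda=\<\theta^+,\s^+\>$, where $\theta^+$ is the first of $\theta,\theta^2$ in $\Lambda$, and $\s^+$ is the first of $\s,\s\theta,\s^2$ in $\Lambda$.

The automorphism $\theta^+$ is induced by a linear map, and $\s^+$ permutes its generalised eigenspaces. We call the cycles of this permutation the \emph{cycles of $y$}. If $X \neq \SL_n$, or if $\theta$ is a correlation, then the bilinear form defining $X$ or $\theta$ pairs the generalised eigenspaces by an involution $\iota$. This involution commutes with $\s$ and has at most two fixed points.

We say that $y$ \emph{fixes a $k$-space} if $\Lambda$ stabilises a $k$-dimensional subspace $W \leq V$. Then $W$ is defined over $K$, and we identify it with a subspace of $K^n$. The element $y$ stabilises $W$, unless $T=\PSL_n(q)$ and $y \notin \PGaL_n(q)$, when it stabilises the pair $\{W,W^y\}$. If $y$ has a cycle of length $k$, then it fixes a $k$-space. Indeed, by Lang's theorem $(\s^+)^k$ fixes a line in an eigenspace of $\theta^+$ belonging to this cycle, and the $k$ images of the line span a suitable $W$.

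The elements of $G$ with a lift of degree zero form $\<T,\theta\>$. So $G$ contains a graph automorphism if and only if $\theta \notin \bar X$. In particular, orthogonal groups outside $\E$ contain no reflections. (For $p=2$, a reflection means an orthogonal transvection.)

Put $\beta=1$ if $T$ is symplectic, or if $T=\PSL_n(q)$ and $G \leq \PGaL_n(q)$. Otherwise put $\beta=2$.

\begin{lemma}\label{l:cover}
Let $1 \leq k \leq n/2-3$ and let $Y_k$ be the set of $y \in Tx$ that fix a $k$-space.
\begin{enumerate}
\item We have $b(Y_k)=O(q^{\beta k})$.
\item If $T$ is orthogonal, $G$ contains a reflection and $k \leq 2$, then $b(Y_k)=O(q^k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We give a set of the stated size in which some element stabilises any given $k$-space $W$, or, where needed, any given pair $\{W,W'\}$ of subspaces of dimensions $k$ and $n-k$.

Let $T=\PSL_n(q)$. Fix $(k+1)$-spaces $E \leq K^n$ and $F \leq (K^n)^*$ that annihilate each other. Some nonzero $\phi \in F$ vanishes on $W$, and some nonzero $v \in E$ lies in $W'$. The transvection $w \mapsto w+\phi(w)v$ stabilises $W$ and $W'$. We take one transvection for each pair $(\<v\>,\<\phi\>)$, keeping $v$ fixed if $\beta=1$.

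If $T$ is symplectic or unitary, fix a totally isotropic $(k+1)$-space $E$ and take one transvection centred at each of its $O(|K|^k)$ points. This suffices since $E \cap W^\perp \neq 0$. If $T$ is orthogonal, fix a totally singular $(k+2)$-space $E$. For each of its $O(q^{2k})$ planes $\<v_1,v_2\>$, take the root element $w \mapsto w+(w,v_1)v_2-(w,v_2)v_1$. This suffices since $\dim(E \cap W^\perp) \geq 2$.

For (ii), let $Q$ be the quadratic form. There is $\mu \neq 0$ such that $G$ contains the reflection in every $v$ with $Q(v)=\mu$. Fix mutually orthogonal nondegenerate plus-type $4$-spaces $P_1,\dots,P_{k+1}$. In each $P_j$, fix a basis of singular vectors and a vector $v_j$ with $Q(v_j)=\mu$. Take the reflections in all vectors of all cosets $v_j+E$, where $E$ is spanned by one basis vector from each of $P_1,\dots,P_{j-1}$. There are $O(q^k)$ of these vectors, and $Q$ takes the value $\mu$ on each.

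Given $W$, start with $E=0$ and $j=1$. While $P_j \not\leq E+W^\perp$, add to $E$ a basis vector of $P_j$ outside $E+W^\perp$ and increase $j$. As $W^\perp$ has codimension $k$, this stops with $j \leq k+1$. Then $v_j+E$ meets $W^\perp$, and the corresponding reflection stabilises $W$.
\end{proof}

\begin{lemma}\label{l:E}
Let $G \in \E$. There is $k_0 \in \{1,2\}$, with $k_0=1$ if $n$ is odd, such that every $y \in Tx$ has a cycle of length $k_0$ consisting of $\iota$-fixed spaces. Put $a=k_0$ if $T$ is orthogonal and $G$ contains a reflection, and $a=2k_0$ otherwise. Then $b(Tx)=O(q^a)$.
\end{lemma}

\begin{proof}
If $n$ is odd, then exactly one $\iota$-fixed space has odd dimension, and it forms a cycle of length $1$. If $n$ is even, then $\theta$ is induced by an improper similarity. This preserves no maximal totally singular subspace, so $\iota$ has a fixed point. For $p=2$ the fixed point is unique, so $k_0=1$. For $p$ odd, choose the similarity over $\F_{q_0}$, with multiplier $\tau$. Both square roots of $\tau$ are eigenvalues, and $\s$ interchanges them exactly when $\tau$ is a nonsquare in $\F_{q_0}$. This condition is constant on $X_{\s_x}\theta_x$, so it does not depend on $y$. Now apply Lemma~\ref{l:cover}.
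\end{proof}

For $n$ odd, $\Omega_n(q)$ contains the negative of a reflection, so $a=1$, while $a=2$ for $\PSL_n^\pm(q)$. The matching lower bounds need the following estimate.

\begin{lemma}\label{l:grass}
Let $z \in \PGaL_n(K)$ have prime order and put $Q=|K|$. Assume that $k \in \{1,2\}$ or $n/2-2 \leq k \leq n/2$. Then $z$ fixes a proportion $O(Q^{-k})$ of the $k$-subspaces of $K^n$. Unless $z$ has a linear lift $\hat z$ with $\hat z-1$ of rank $1$, this proportion is $O(Q^{-2k})$ if $k \leq 2$, and $O(Q^{-2k+2})$ otherwise.
\end{lemma}

\begin{proof}
The Gaussian coefficient $\binom nk_Q$ lies between $Q^{k(n-k)}$ and $4Q^{k(n-k)}$. First assume that $z$ has a linear lift, and that some polynomial $N$ in this lift has rank $\rho$ with $0<\rho<n$. If $W$ is $z$-invariant and $J=WN$ has dimension $j$, then $W$ lies between $J$ and its preimage under $N$, which has dimension $n-\rho+j$. So there are at most $\sum_j \binom\rho j_Q\binom{n-\rho}{k-j}_Q$ such $W$, and the proportion is $O(\sum_j Q^{-E(j)})$, where
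\[
E(j)=j(n-\rho-k+j)+(k-j)(\rho-j)=k\rho+j(n-2k-2\rho+2j).
\]
By symmetry we may assume that $\rho \leq n/2$, and then $0 \leq j \leq \min(k,\rho)$. As $E$ is quadratic with leading coefficient $2$, the sum is $O(Q^{-\min E})$. If $\rho=1$, then $\min E=k$. Let $\rho \geq 2$. If $k \leq 2$, then $E(0) \geq 2k$ and $E(j) \geq n/2-2$ for $j \geq 1$. Otherwise $E(j) \geq k\rho-\rho^2/2 \geq 2k-2$.

This settles the rank $1$ case, and every case where we can take $2 \leq \rho \leq n-2$. For unipotent $z$, one of $N=\hat z-1$ and $N=(\hat z-1)^2$ is suitable. For semisimple $z$, we can use the projection onto a sum of homogeneous components, unless one component has codimension at most $1$. If $z$ is not scalar on that component, then the component and its invariant subspaces are vector spaces over a proper extension of $K$. Finally, if $z$ is not linear, then its invariant subspaces are defined over a proper subfield. In these last two cases $z$ fixes $O(Q^{k(n-k)/2})$ subspaces, which suffices.
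\end{proof}

\subsection{Block tori and maximal overgroups}

\begin{definition}
A \emph{block decomposition} for $y$ is a decomposition $V=V_0 \oplus V_1 \oplus \dots \oplus V_l$, stable under $\s$ and $\theta$, with $\dim V_0 \leq 2$ and $1 \leq \dim V_1=\dots=\dim V_l \leq 2$, such that
\begin{enumerate}
\item $\theta^+$ stabilises each summand, and $\s^+$ permutes $V_1,\dots,V_l$ in at most two cycles, each of length greater than $n/3$
\item if $X \neq \SL_n$ or $\theta$ is a correlation, then the form pairs $V_0$ with itself and pairs $V_1,\dots,V_l$ by a fixed-point-free involution $\iota$, and otherwise $V_0=0$.
\end{enumerate}
Let $\hat Z \leq \GL(V)$ consist of the maps acting on each $V_i$ by a scalar $\lambda_i$, where $\lambda_0=1$ and, if $\iota$ is defined, $\lambda_{i\iota}=\lambda_i^{-1}$. The identity component $Z$ of the preimage of $\hat Z$ in $X$ is a \emph{block torus}.
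\end{definition}

A block torus is $\s$-stable and centralised by $\theta$. On the coordinates of $\hat Z$, the map $\s$ acts as $q_0$ times a signed permutation with at most two cycles, of lengths $l_j>n/6$. So $\hat Z_\s$ is a product of at most two cyclic groups, of orders $q_0^{l_j}\pm1$. Each of $\lambda_1,\dots,\lambda_l$ is the $\pm q_0^i$th power of one of the projections, and $\lambda_0,\dots,\lambda_l$ are distinct on $\hat Z_\s$. The group $Z_\s$ is $3$-generated, and its image in $\hat Z_\s$ has index at most $q_0+1$.

Put $B=q_0^{n/100}$, noting that $B \geq q^{n/100m}$.

\begin{lemma}\label{l:orders}
If $H$ is a maximal subgroup of $G$ or of $T$ in $\C_6 \cup \C_7 \cup \mathcal S$, then every element of $H \cap T$ has order at most $B$.
\end{lemma}

\begin{proof}
We show that the orders are at most $q^{O(\sqrt{n\log n})}$. In $\C_6$ we have $|H \cap T| \leq n^{O(\log n)}$. In $\C_7$ we have $H \cap T \leq \PGL_j(K) \wr S_k$ with $n=j^k$ and $k \geq 2$, so the orders are at most $k!\,|K|^{jk}$.

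Let $H \in \mathcal S$ have socle $S$. Sporadic groups can be ignored. If $S=A_d$, then $d \leq n+2$, and we use Landau's bound $\exp(O(\sqrt{d\log d}))$ for element orders in $S_d$. Let $S$ be of Lie type of rank $r$ over $\F_w$, so that elements of $\Aut(S)$ have order $w^{O(r)}$. If $p \nmid w$, then $w^r \leq n^{O(1)}$ by the Landazuri--Seitz bounds \cite[Theorem~5.3.9]{KL}. If $p \mid w$, then Liebeck's bound $|S|<|K|^{3n}$ \cite{Li} gives $w^r \leq q^{O(n/r)}$. Moreover, $w \leq q^{O(\log n)}$ by the tensor product theorem \cite[Proposition~5.4.6 and Remark~5.4.7]{KL}. Since $\min(n/r,r\log n) \leq \sqrt{n\log n}$, the result follows.
\end{proof}

\begin{proposition}\label{p:generic}
Every family with a block torus can be written as $Ay$, where a preimage $t \in X_{\s_1}$ of $y^m$ satisfies the following.
\begin{enumerate}
\item For $i \neq j$, the ratio of an eigenvalue of $t$ on $V_i$ to one on $V_j$ has order greater than $B$.
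\item Every $H \in \M(G,y)$ contains $A$ and lies in $\C_1 \cup \dots \cup \C_5 \cup \C_8$, and $b(Ay)=b(y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\W$ consist of $V$ and the modules $V^* \otimes V^{(p^i)}$ and $V^* \otimes (V^*)^{(p^i)}$ for $0 \leq i<2f$. A quotient of two weights of one of these is a product of at most four characters $\lambda_i^{\pm p^j}$. By Lemma~\ref{l:digits}, it is trivial on $\hat Z_\s$ or has order at least $q_0^{n/24}/8$ there. In the latter case it has order at least $q_0^{n/25}$ on $Z_\s$. As $N=O(fn^4)$, Lemma~\ref{l:generic} applies with our $B$, and it gives an element $y$ satisfying (i).

In particular, $y^m$ has order greater than $B$. By Aschbacher's theorem \cite[Theorem~1.2.1]{KL} and Lemma~\ref{l:orders}, every maximal subgroup of $G$ containing $y$, and every maximal subgroup $M$ of $T$ containing $y^m$, lies in $\C_1 \cup \dots \cup \C_5 \cup \C_8$. Such an $M$ is the stabiliser of a subspace of a member of $\W$. For $\C_1$ this is a subspace of $V$. For $\C_2$, $\C_3$ and $\C_4$ it is a subalgebra of $V^* \otimes V$. For $\C_5$ and $\C_8$ it is the line spanned by an intertwiner or a form. So $A \leq M$ by Lemma~\ref{l:generic}(ii), and Lemma~\ref{l:dominate} completes the proof.
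\end{proof}

\subsection{Lower bounds on uniform spread}

We divide the groups into three cases.
\begin{enumerate}[I.]
\item $\theta \in \bar X$, and $X_\s$ is $\SL_n(q_0)$, $\SU_n(q_0)$ with $n$ odd, or $\Spin_n^-(q_0)$.
\item $n$ is even, and either $\theta$ is a correlation, or $\theta \in \bar X$ and $X_\s$ is $\SU_n(q_0)$, $\Sp_n(q_0)$ or $\Spin_n^+(q_0)$.
\item $G \in \E$.
\end{enumerate}

\begin{proposition}\label{p:lower}
There is a bounded $c$ such that $u(G)+1$ is at least $q^{n-c}/n$ in Case~I, at least $q^{\beta n/2-c}$ in Case~II, and at least $q^a/c$ in Case~III.
\end{proposition}

\begin{proof}
We first choose an element. Put $\s=\s_x$. We have $\theta_x \in \bar X_\s\gamma$, where $\gamma$ is trivial or a standard involutory graph automorphism commuting with $\s$. If $\gamma \neq 1$, then $C_X(\gamma)$ has type $C_{n/2}$ or $B_{(n-1)/2}$ for $X=\SL_n$, and type $B_{n/2-1}$ for $X=\Spin_n$. For a maximal torus $Z$ of $C_X(\gamma)$, the nonzero weight spaces $V_1,\dots,V_l$ are lines. The zero weight space $V_0$ has dimension at most $2$, and it is nonzero only in Case~III.

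Choose $Z$ to be $\s$-stable and to correspond to a single cycle in the Weyl group in Cases~I and~III, and to two cycles in Case~II. In types $B$, $C$ and $D$, take the cycles to be negative. In Case~II, choose their lengths so that $\s^+$ has cycles of lengths $k$ and $n-k$ on $V_1,\dots,V_l$, where $n/2-2 \leq k<n/2$. Here $k$ is odd if $\gamma=1$ and $X_\s=\SU_n(q_0)$, and $k$ is even otherwise. In Cases~I and~III, $\s^+$ has one cycle.

Let $S=C_X(Z)$, a maximal torus of $X$. Since $\bar X_\s$ is the product of $\bar S_\s$ and the image of $X_\s$, some $\eta \in X_\s\theta_x$ acts as an element of $\bar S_\s\gamma$. Then $Z$ is a block torus. Let $y$ and $t$ be given by Proposition~\ref{p:generic} for a corresponding family, and transport the notation to $y$. As $\gamma$ permutes a basis of the cocharacters of $\bar S$, we have $C_{\bar S}(\theta)=\bar Z$. The image of $t$ in $\bar X$ is a power of $\theta$, so it lies in $\bar Z$. Thus $t$ is semisimple, and its eigenspaces are the nonzero $V_i$.

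We now go through the subgroups $H \in \M(G,y)$. Let $z \in G$ have prime order.

\medskip\noindent\emph{\textbf{Step 1.} No $H$ is in $\C_4$.}

Otherwise $t=t_1 \otimes t_2$ with $t_1 \in \GL_j(K)$ and $2 \leq j \leq \sqrt n$. As $t$ has a simple eigenvalue, $t_1$ has two distinct eigenvalues. Their ratio has order less than $|K|^j \leq B$, contrary to Proposition~\ref{p:generic}(i).

\medskip\noindent\emph{\textbf{Step 2.} At most $q^{O(1)}$ subgroups $H$ are in $\C_5 \cup \C_8$.}

Here $H \cap T=C_T(\alpha)$ for some $\alpha \in \Aut(T) \setminus \Inndiag(T)$ of prime order $r \leq 2f$. The group $H \cap T$ has trivial centraliser in $\Inndiag(T)$, and $\Aut(T)/\Inndiag(T)$ is abelian. So $H=C_G(\alpha)$, and $\alpha$ centralises $y$ and $A$.

There are at most $2f$ cosets of $\Inndiag(T)$, and two such elements $\alpha$ in the same coset differ by an element $g \in C_{\Inndiag(T)}(y)$. This $g$ conjugates $t$ to $\mu t$ for some $\mu$ with $\mu^n=1$, and $\mu=1$ by Proposition~\ref{p:generic}(i). So $g$ stabilises each $V_i$, whence $g \in \bar S$ and then $g \in \bar Z_\s$. The index $|\bar Z_\s:A|$ is at most $\max(4,q_0+1)$, and each coset $A\alpha$ has at most $r^3$ elements of order $r$. The claim follows.

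\medskip\noindent\emph{\textbf{Step 3.} The number of $H$ in $\C_2 \cup \C_3$ is at most $n$ in Case~I, $O(1)$ in Case~II, and $(nq)^{O(1)}$ in Case~III.}

Each such $H$ is the stabiliser of a decomposition of $V$ into summands of equal dimension, which $\Lambda$ permutes. By Landau's bound, some $t^j$ with $j \leq B$ stabilises each summand, and $t^j$ has the same eigenspaces as $t$. So each summand is a sum of lines $V_i$ and a subspace of $V_0$. This gives a $\s^+$-invariant partition of $\{V_1,\dots,V_l\}$.

A single cycle preserves at most $n$ partitions. In Case~III, $V_0$ either lies in one summand or splits into two lines that $\s_1$ permutes, so there are $(nq)^{O(1)}$ ways to distribute it. In Case~II, if some part meets both cycles, then the number of parts divides $(k,n-k) \leq 4$. Otherwise, the size of the parts divides $(k,n-k)$. Either way, there are $O(1)$ partitions.

\medskip\noindent\emph{\textbf{Step 4.} For $H$ in Steps 2 and 3, $\fpr(z,G/H) \leq q^{-n/2+O(1)}$. Moreover, $\fpr(z,G/H) \leq q^{-n+O(1)}$ if $G \notin \E$ and $T$ is not symplectic.}

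If $H \cap T$ is irreducible on $K^n$, then $\fpr(z,G/H)<|z^G|^{-1/2+3/n}$ by the main theorem of Burness \cite{Bu}. By \cite[II, Section~3]{Bu}, we have $|z^G| \geq q^{n-O(1)}$, and also $|z^G| \geq q^{2n-O(1)}$ unless $T$ is symplectic or $z$ is a reflection in an orthogonal group. This gives the claim.

Now let $H \cap T$ be reducible, and consult \cite[Section~4.2]{KL}. If $q$ and the dimension of the summands are both bounded, then $H \cap T$ has no element of order greater than $B$. This leaves the case where $T$ is orthogonal, $n/2$ is odd, and there are two summands $U$ and $U'$, which are totally singular or nondegenerate.

In the totally singular case, $U$ and $U'$ lie in different $T$-orbits. The complementary pairs form a proportion bounded away from zero of the product of these orbits. If $z$ interchanges the orbits, then a fixed pair is determined by $U$, so the ratio is $q^{-n^2/8+O(n)}$. Otherwise, $z$ fixes a proportion at most $q^{-n/2+O(1)}$ of each orbit by \cite[Proposition~3.15]{GK}, so the ratio is at most $q^{-n+O(1)}$.

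In the nondegenerate case, $U$ has odd dimension, so it meets $V_0$ and $G \in \E$. By the order formulae, the $T$-orbit of a nondegenerate subspace, or of a nonsingular line, contains a proportion bounded away from zero of all subspaces of that dimension. Lemma~\ref{l:grass} bounds the proportion with $U^z=U$. If $U^z=U^\perp$ and $0 \neq v \in U$, then $U \leq (v^z)^\perp$, and this holds for a proportion at most $q^{-n/2+1}$ of the $n/2$-spaces containing $v$.

\medskip\noindent\emph{\textbf{Step 5.} The subgroups $H$ in $\C_1$ contribute nothing in Case~I, at most $q^{-\beta n/2+O(1)}$ in Case~II, and $O(q^{-a})$ in Case~III.}

A $\Lambda$-invariant subspace is the sum of an invariant subspace of $V_0$ and of the lines in some cycles of $\s^+$. So in Case~I there is no such $H$. In Case~II there are just two proper nonzero invariant subspaces, and they are complementary, of dimensions $k$ and $n-k$. So $H$ is the stabiliser of a nondegenerate $k$-space or, if $T=\PSL_n(q)$, of a complementary pair.

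In Case~III, $H$ is the stabiliser of a nonzero invariant subspace $U \leq V_0$ or, if $T=\PSL_n(q)$, of $V_0$ and its invariant complement. If $\dim V_0=2$, then $\theta$ is improper on $V_0$, so it fixes at most two lines there, and these are nonsingular. They are not $\s$-invariant if $k_0=2$. So there are at most three choices for $U$, and $\dim U \geq k_0$.

For the subspace stabilisers, the claim follows from Lemma~\ref{l:grass} and the density statement in Step~4. Here we use that $|K|=q^2$ for unitary groups, and that the rank $1$ elements of an orthogonal group are the reflections. Finally, the complementary pairs of dimensions $j$ and $n-j$ form a proportion bounded away from zero of all such pairs. By Lemma~\ref{l:grass} and its dual, $z \in \PGaL_n(q)$ fixes a proportion $O(q^{-2j})$ of them, and a correlation fixes a proportion $O(q^{-j(n-j)})$.

\medskip
Adding the contributions, $\sum_{H \in \M(G,y)}\fpr(z,G/H)$ is at most $nq^{-n+O(1)}$ in Case~I, at most $q^{-\beta n/2+O(1)}$ in Case~II, and at most $O(q^{-a})+(nq)^{O(1)}q^{-n/2}=O(q^{-a})$ in Case~III. This gives the stated lower bounds for $b(y)$.
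\end{proof}

\subsection{Upper bounds on spread}

\begin{proposition}\label{p:top}
Let $G \notin \E$ and let $C$ be bounded. Let $Y$ be the set of $y \in Tx$ whose cycles all have length greater than $n/2-C$. Then $b(Y)=O(u(G)+1)$.
\end{proposition}

\begin{proof}
Put $\s=\s_x$ and let $\eta \in X_\s\theta_x$ satisfy $[\eta] \subseteq Y$. The generalised eigenspaces $V_1,\dots,V_l$ of $\eta^+$ have a common dimension $d \leq 2$. They form at most two cycles, and only one if $d=2$. A fixed point of $\iota$ would lie on a cycle of length at most $2$, so we have a block decomposition with $V_0=0$. Let $Z$ be its torus, and let $L$ be the Levi subgroup of $X$ that stabilises each $V_i$. By Lemma~\ref{l:families} and Proposition~\ref{p:generic}, it suffices to show that the cosets $Z_\s\eta$ fall into boundedly many $X_\s$-classes.

The coset $L\eta$ is determined by $L$ and $\iota$, and the pairs $(L,L\eta)$ form boundedly many $X$-orbits. The stabiliser of a pair, modulo $L$, is $S_l$, or the group of signed permutations of degree $l/2$, or a subgroup of index $2$ in the latter. By the Lang--Steinberg theorem, the cycle type or signed cycle type of $\s$ determines the $X_\s$-class of the pair up to two choices. Only $O(C)$ types occur. So we may fix $L$ and $L\eta$, and hence $Z$.

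Let $L'=[L,L]$. Taking determinants on the $V_i$ maps $L/L'$ to a torus with kernel of order at most $2$, and $\s$ has at most four cycles on the $V_i$. So the abelian group $L_\s/L'_\s$ has boundedly many generators. We claim that $L_\s/L'_\s Z_\s[L_\s,\eta]$ has bounded exponent. For $g \in L_\s$, put $g_1=gg^\eta$ if $\eta$ is a correlation, and $g_1=g$ otherwise. In this quotient, $g_1$ equals $g^2$ or $g$. The map acting on each $V_i$ by the scalar $\det(g_1|_{V_i})$ is $\s$-fixed, lies in the image of $Z$, and agrees with $g_1^d$ modulo the image of $L'$. The kernel of $X \to \GL(V)$ has order at most $2$, so the claim follows. Thus the quotient has bounded order. After conjugating by $L_\s$ and multiplying by $Z_\s$, we may therefore assume that $\eta$ lies in one of boundedly many cosets of $L'_\s$.

If $d=1$, then $L'=1$ and we are done. Let $d=2$. Then $L'$ is a direct product of copies of $\SL_2$, which $\<\s,\eta\>$ permutes transitively. An $L'$-class in $L'\eta$ is specified by one $\eta^+$-twisted class of $\SL_2$ for each $\<\eta\>$-orbit of factors. As $\eta^+$ acts on each factor as an inner automorphism, these twisted classes correspond to ordinary classes. The condition that $\eta^+$ has a single eigenvalue on each $V_i$ leaves four choices, namely the classes with eigenvalues both $1$ or both $-1$. For a $\s$-stable class, the choice for one orbit determines the others. The component group of the centraliser is trivial, or a product of groups of order $2$ that $\s$ permutes transitively. So each $\s$-stable class gives at most two $L'_\s$-classes, and the proof is complete.
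\end{proof}

\begin{theorem}\label{t:large}
We have $b(Tx)=O(u(G)+1)$.
\end{theorem}

\begin{proof}
If $G \in \E$, combine Lemma~\ref{l:E} and Proposition~\ref{p:lower}. Otherwise, take $c$ from Proposition~\ref{p:lower}, put $C=\max(c,3)$, and let $Y$ be as in Proposition~\ref{p:top}. Each element of $Tx \setminus Y$ fixes a $k$-space for some $k \leq n/2-C$. So Lemma~\ref{l:cover} gives
\[
b(Tx \setminus Y) \leq \sum_{k \leq n/2-C} O(q^{\beta k})=O(q^{\beta n/2-c}).
\]
By Proposition~\ref{p:lower}, this is $O(u(G)+1)$ in Case~II, and also in Case~I if $\beta=1$.

In what remains, $X_\s$ is $\SU_n(q_0)$ with $n$ odd or $\Spin_n^-(q_0)$, and $\theta \in \bar X$. The cycle lengths of $y$ are the dimensions of the composition factors of $\theta$ on the natural module for $X_\s$. Suppose that there are exactly two factors, both of dimension greater than $n/3$, and let $W$ be an irreducible submodule. If $W$ is degenerate, then it is totally singular of dimension $n/2$. If $W$ is nondegenerate, then $W$ and $W^\perp$ are irreducible, so they are both odd-dimensional unitary spaces or both minus-type orthogonal spaces. In every case the whole space is even-dimensional unitary or plus-type orthogonal, a contradiction.

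So each element of $Tx \setminus Y$ has a cycle of length at most $n/3$. Now Lemma~\ref{l:cover} gives $b(Tx \setminus Y)=O(q^{2n/3})$, which is $O(u(G)+1)$ by Proposition~\ref{p:lower}.
\end{proof}

\section{Asymptotics of spread and uniform spread}\label{s:proofs}

We can now prove the main theorems. Recall that $u(G) \geq 2$ when $G/T$ is cyclic and $G \neq S_6$, so $u(G)+1 \leq 2u(G)$.

\begin{proof}[Proof of Theorem~\ref{t:growth}]
For $T=\Sp_n(q)$ with $q$ even, this is \cite[Theorem~4 and Remark~3]{H17}. Otherwise, the lower bounds are given by Proposition~\ref{p:lower}, noting that in Case~II we have $\beta=1$ only for symplectic groups. The upper bound in (i) follows from Lemma~\ref{l:E} and \eqref{e:b}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ratio}]
We may assume that $G/T$ is cyclic, and we may discard finitely many groups. By \eqref{e:b}, it suffices to prove that $b(G)=O(u(G)+1)$.

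Let $G$ be $A_n$ or $S_n$. An element that is not an $n$-cycle stabilises a proper nonempty subset. Among five given points, three lie in this subset or in its complement, so ten $3$-cycles block all such elements. The $n$-cycles form at most two classes, so $b(G) \leq 10+2(u(G)+1)$.

Now let $T$ be of Lie type. If $T$ is classical of dimension at least $n_0(m)$, apply Theorem~\ref{t:large}, or Theorem~\ref{t:growth}(i) for symplectic groups in even characteristic. Otherwise the rank is bounded in terms of $m$, and Theorem~\ref{t:bounded} applies.
\end{proof}

Corollary~\ref{c:simple} is the case $m=1$. We finish by showing that the exponents in Theorem~\ref{t:growth}(ii) cannot be improved beyond the constant $c$.

\begin{example}\label{e:sharp}
Let $q=q_0^2$ be odd, let $4$ divide $n$, and let $G$ be the extension of $\PSp_n(q)$ by an involutory field automorphism $x$. Each $y \in Tx$ either fixes a subspace $W$ of dimension at most $n/2$, or has a single cycle of length $n$. In the second case, alternate eigenlines span a nondegenerate $n/2$-space $W$, and $y$ interchanges $W$ and $W^\perp$. A fixed $(n/2+1)$-space $E$ meets $W^\perp$, and a transvection centred in $E \cap W^\perp$ stabilises $W$ and $W^\perp$. So $s(G)<2q^{n/2}$.

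Next let $G=\PSU_n(q)$ with $n$ even. Each element stabilises a nonzero subspace $W$ of dimension at most $n/2$. A fixed $(n/2+2)$-space meets $W^\perp$ in dimension at least $2$, and hence in an isotropic point. Taking one transvection for each isotropic point of this fixed space gives $s(G)<2q^{n+2}$.
\end{example}

\end{document}
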